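\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,framed,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\En}{\mathscr E}
\newcommand{\Ri}{\mathscr R}
\newcommand{\Fi}{\mathscr D}
\newcommand{\Co}{\mathscr W}
\newcommand{\Ad}{\mathcal A}
\newcommand{\F}{\mathrm F}
\newcommand{\D}{\mathrm D}
\newcommand{\te}{\boldsymbol\vartheta}
\newcommand{\bk}{\bar\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[Jump gradient flows without lower semicontinuity]{Jump processes as generalized gradient flows:\\ existence and non-existence\\ without lower semicontinuity}
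\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peletier, Rossi, Savar\'e, and Tse proved that the Minimizing Movements of a generalized gradient system of jump type satisfy the Energy-Dissipation balance, provided that the Fisher information is setwise lower semicontinuous. We study what remains true without this hypothesis. For every system and every datum of finite energy, each Minimizing Movement is the projection of a solution that lives on an extension of the state space. If the jump kernel has a density and the datum is positive almost everywhere, no extension is needed: for every entropy, dissipation, and mobility, the scheme converges strongly, along subsequences, to a solution. In general the extension cannot be avoided. We construct a quadratic gradient system in which every point has at most six neighbours, and a datum $u^\circ\ge1$ with finite moments of all orders, from which no solution starts.
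\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generalized gradient flow is an evolution of the form
\[
\dot\rho=\mathrm D_\zeta\mathsf R^*(\rho,-\mathrm D\mathsf E(\rho)),
\]
generated by an energy $\mathsf E$ and a dual dissipation potential $\mathsf R^*$. Its solutions are commonly constructed by passing to the limit in a discrete energy inequality~\cite{AGS}. This requires the slope of the energy to be lower semicontinuous in a topology in which the approximations are compact. For diffusions, a bound on the slope often yields strong compactness. Jump processes with bounded rates have no such smoothing effect: the available compactness is weak, and lower semicontinuity becomes a serious restriction on the nonlinearity. In this paper we ask whether this restriction is needed.

\subsection{Generalized gradient systems for jump processes}

We work in the framework of Peletier, Rossi, Savar\'e, and Tse~\cite{PRST}. A system consists of a measure space $(V,\pi)$, a bounded reversible jump kernel $\kappa$, an entropy density $\phi$, a dual dissipation density $\Psi^*$, and a concave mobility $\alpha$. The density $u_t=\mathrm d\rho_t/\mathrm d\pi$ evolves by
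\begin{equation}\label{eq:IDE}
\partial_tu_t(x)=\int_V\F(u_t(x),u_t(y))\,\kappa(x,\mathrm dy),\qquad
\F(u,v):=(\Psi^*)'\bigl(\phi'(v)-\phi'(u)\bigr)\,\alpha(u,v).
\end{equation}
Solutions are defined by the Energy-Dissipation balance
\begin{equation}\label{eq:EDB}
\int_s^t\bigl(\Ri(u_r,w_r)+\Fi(u_r)\bigr)\dd r+\En(u_t)=\En(u_s),\qquad 0\le s\le t\le T,
\end{equation}
where $\En$ is the entropy, $\Ri$ the dissipation of the flux $w$, and $\Fi$ the Fisher information.

The main existence results of~\cite{PRST}, Theorems 5.10 and 7.4 there, state that every datum of finite energy admits a solution and that every Generalized Minimizing Movement is one. Both assume that $\Fi$ is setwise lower semicontinuous, which is verified when $\pi$ is purely atomic or the integrand $\D$ of $\Fi$ is convex. Without this hypothesis, \cite[Theorem~6.6]{PRST} gives existence, but not convergence of the scheme, in three cases:
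\begin{itemize}
\item the datum is bounded and bounded away from zero;
\item the datum is bounded, and $\F$ is continuous and locally one-sided Lipschitz on $[0,\infty)^2$;
\item $\F$ is continuous and globally one-sided Lipschitz on $[0,\infty)^2$, with linear growth.
\end{itemize}
Other work treats singular kernels. Erbar~\cite{Erbar} and Warren~\cite{Warren} consider linear equations with the Boltzmann entropy, and Hoeksema, Rossi, and Tse~\cite{HRT} extend the framework of~\cite{PRST}, with main theorems stated for convex $\D$. As far as we know, the lower-semicontinuity hypothesis has not been addressed.

\subsection{Challenges and results}

The natural question is whether the existence theorems of~\cite{PRST} hold under the standing assumptions of that paper alone. We prove the following.

\subsubsection{The answer is yes, up to an extension of the state space}
For every system and every datum of finite energy, a subsequence of the discrete solutions converges to the projection of a solution of~\eqref{eq:EDB} on a larger space $\hat V\to V$ with the same jump rates (Theorem~\ref{thm:ext}). The additional variable records the oscillations of the approximations.

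\subsubsection{The answer is yes for kernels with a density and positive data}
Suppose that $\kappa(x,\mathrm dy)=\mathsf k(x,y)\pi(\mathrm dy)$ and that $u^\circ>0$ almost everywhere. Then every Generalized Minimizing Movement is a solution, and the convergence is strong in $L^1$ (Theorem~\ref{thm:strong}). Nothing is added to the standing assumptions on $\phi,\Psi^*,\alpha$, and neither $u^\circ$ nor $1/u^\circ$ has to be bounded. For arbitrary kernels we obtain the same conclusion, together with uniqueness, under a condition on the tail of $u^\circ$ that covers the three cases listed above.

\subsubsection{The answer is no in general}
For the choice
\begin{equation}\label{eq:model}
\phi(s)=\tfrac12s^2,\qquad\Psi^*(\xi)=\tfrac12\xi^2,\qquad\alpha(u,v)=\min(u,v),
\end{equation}
there are a kernel and a datum $u^\circ\ge1$ in $\bigcap_{p<\infty}L^p$ that admit no solution on any time interval (Theorem~\ref{thm:counter}). Thus the lower-semicontinuity hypothesis cannot be deleted from either theorem of~\cite{PRST}, and the density of the kernel cannot be deleted from the preceding result.

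\subsection{Examples}\mbox{}

\emph{Example 1: Linear equations.} Theorem~\ref{thm:strong}(C) gives convergence of the scheme for every kernel, every datum of finite energy, and every gradient structure with $\F(u,v)=v-u$. Such structures need not have a convex $\D$. For instance, take the Boltzmann entropy, $\alpha(u,v)=\min\{3u,3v,u+v\}$, and $(\Psi^*)'(\log r)=(r-1)/\alpha(1,r)$. Then $\D(1,r)=\alpha(1,r)\Psi^*(\log r)$ has a concave corner at $r=2$.

\emph{Example 2: The cosh structure.} Let $\Psi^*(\xi)=4(\cosh(\xi/2)-1)$ and $\alpha(u,v)=\sqrt{uv}$. If the kernel has a density, a solution exists for every entropy $\phi$ and every datum of finite energy (Corollary~\ref{cor:zeros}).

\emph{Example 3: A nonlocal porous-medium equation.} For~\eqref{eq:model} we have $\F(u,v)=(v-u)\min(u,v)$. If the kernel has a density, solutions exist for all nonnegative data in $L^2$. For a general kernel they exist if $\exp(cu^\circ)\in L^1$ for some $c>0$, and may fail to exist if $u^\circ$ only has finite moments of all orders.

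\subsection{Comments}\mbox{}

\emph{Origin of the methods.} Young measures were used for non-convex gradient flows by Rossi and Savar\'e~\cite{RS}; here we take them on a space of paths and treat that space as a new graph. The use of exact solutions as competitors in the scheme comes from \cite[Proposition~7.10]{PRST}. The relation between solutions on $\hat V$ and on $V$ is analogous to that between weak and strong solutions of a stochastic equation. In this analogy Section~\ref{s:strong} follows Yamada and Watanabe~\cite{YW}, while Section~\ref{s:counter} is modelled on Tsirelson's example~\cite{Ts}. Related obstructions to measurability occur for random fixed points~\cite{OO} and Bayesian games~\cite{Simon}. The tail condition is in the spirit of Yudovich~\cite{Yu}.

\emph{What is left open.} For kernels with a density and data that vanish on a set of positive measure we have only the partial results of Theorem~\ref{thm:strong}(B,C) and Corollary~\ref{cor:zeros}. We do not know whether existence can fail for the Boltzmann entropy or for bounded data. All kernels in this paper are bounded.

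\subsection{Notation}
We write $\R_+=[0,\infty)$, $E=V\times V$, and $\|\cdot\|_1$ for the $L^1$-norm. For a function $u$ on $V$ we set $u^-(x,y)=u(x)$ and $u^+(x,y)=u(y)$. A hat marks objects that belong to an extension. Statements of~\cite{PRST} are numbered as in the arXiv version.

\section{Preliminary results}

\subsection{The systems of this paper}
The following assumptions are those of~\cite{PRST}. They are in force throughout.

\begin{framed}\noindent\textbf{Assumption $(V\pi\kappa)$.}
$V$ is a standard Borel space with a finite measure $\pi$, and $\kappa$ is a measurable kernel on $V$ with $\kappa(x,V)\le\bk$ for all $x$ and some $\bk\in(0,\infty)$. The measure $\te(\mathrm dx,\mathrm dy):=\pi(\mathrm dx)\kappa(x,\mathrm dy)$ is symmetric.
\end{framed}
\begin{framed}\noindent\textbf{Assumption $(\phi\Psi\alpha)$.}
The function $\phi\in C(\R_+)\cap C^1((0,\infty))$ is convex and superlinear, with $\min\phi=0$. The function $\Psi^*:\R\to\R_+$ is convex, differentiable, even, and superlinear, with $\Psi^*(0)=0$. The function $\alpha:\R_+^2\to\R_+$ is continuous, concave, symmetric, and not identically zero, and its recession function vanishes on $\partial\R_+^2$.
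\end{framed}

By concavity, $\alpha$ is nondecreasing in each variable, positive on $(0,\infty)^2$, and bounded by $C(1+u+v)$. Moreover $\alpha(u,v)/u$ is nonincreasing in $u$, and $\alpha(0,\cdot)$ is either identically zero or positive on $(0,\infty)$.

Put $g:=(\Psi^*)'$. We extend $\F$ to $\R_+^2$ by setting $\F=0$ at the origin and wherever $\alpha=0$. Elsewhere we use the formula in~\eqref{eq:IDE}, with $\phi'(0):=\phi'(0+)$ and $g(\pm\infty):=\pm\infty$. Let $\D:\R_+^2\to[0,\infty]$ be the lower semicontinuous envelope of the function that equals $0$ at the origin, $\Psi^*(\phi'(v)-\phi'(u))\alpha(u,v)$ at the other points where $\alpha>0$, and $+\infty$ at the remaining points. With $\Upsilon(u,v,w):=\sup_{\xi\in\R}\{\xi w-\alpha(u,v)\Psi^*(\xi)\}$ we define
\[
\En(u):=\int_V\phi(u)\dd\pi,\quad
\Ri(u,w):=\frac12\iint_E\Upsilon(u^-,u^+,w)\dd\te,\quad
\Fi(u):=\frac12\iint_E\D(u^-,u^+)\dd\te .
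\]

\subsection{The definition of solutions}
Curves of finite action preserve absolute continuity with respect to $\pi$, and skew-symmetrizing the flux does not increase the action \cite[Corollary~4.14, Remark~4.12]{PRST}. We may therefore work with densities and skew-symmetric fluxes. The flux measure of~\cite{PRST} is $\boldsymbol j=-\frac12w\te$.

\begin{definition}
$\Ad(0,T)$ is the set of pairs $(u,w)$ such that $u:[0,T]\to L^1(V,\pi)$ is absolutely continuous and nonnegative, $w\in L^1((0,T)\times E,\mathrm dt\otimes\te)$ is skew-symmetric,
\begin{equation}\label{eq:CE}
\partial_tu_t(x)=\int_Vw_t(x,y)\,\kappa(x,\mathrm dy),
\end{equation}
and the action $\int_0^T\Ri(u_t,w_t)\dd t$ is finite. A curve $u$ is a \emph{solution} if $\En(u_0)<\infty$ and \eqref{eq:EDB} holds for some $w$ with $(u,w)\in\Ad(0,T)$.
\end{definition}

We say that a nonnegative absolutely continuous curve $u$ \emph{satisfies}~\eqref{eq:IDE} if $w=\F(u^-,u^+)$ belongs to $L^1((0,T)\times E)$ and~\eqref{eq:CE} holds. We always choose versions for which $t\mapsto u_t(x)$ is absolutely continuous for a.e.\ $x$. Note that~\eqref{eq:CE} conserves mass.

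We use three results of~\cite{PRST}, none of which assumes lower semicontinuity of $\Fi$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \emph{Chain rule} \cite[Corollary~4.20, Remark~5.5, Theorem~5.7]{PRST}. If $(u,w)\in\Ad(0,T)$ and $\int_0^T(\Ri+\Fi)\dd t+\En(u_T)\le\En(u_0)<\infty$, then $u$ is a solution. Every solution satisfies~\eqref{eq:IDE}, with $w=\F(u^-,u^+)$, and $\D(u^-,u^+)=0$ a.e.\ on the set where $\alpha(u^-,u^+)=0$.
\item\label{P2} \emph{Regular data} \cite[Theorem~6.6]{PRST}. Every datum with values in $[a,b]\subset(0,\infty)$ admits a solution with values in $[a,b]$.
\item\label{P3} \emph{Compactness} \cite[Proposition~4.21]{PRST}. If $(u^n,w^n)\in\Ad(0,T)$ have bounded action and $u^n_0$ converges in $L^1$, then along a subsequence $u^n_t\rightharpoonup u_t$ weakly in $L^1$ for all $t$, where $(u,w)\in\Ad(0,T)$ has action at most the lower limit of the actions.
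\end{enumerate}

\subsection{Two elementary properties}

\begin{lemma}\label{l:F}
The function $\F$ is skew-symmetric, and $\F(u,\cdot)$ is nonnegative and nondecreasing on $[u,\infty)$. Moreover
\begin{equation}\label{eq:sub}
\F(u',v)-\F(u,v)\le\frac{u'-u}{u}\,\F(u,v)_+\qquad\text{for }0<u<u',\ v>0.
\end{equation}
\end{lemma}
\begin{proof}
The first claims follow from the symmetry and monotonicity properties of $g$, $\phi'$, and $\alpha$. They imply $\F(u',v)\le\F(u,v)$ when $v\le u'$. When $v>u'$, use $\alpha(u',v)\le(u'/u)\alpha(u,v)$ and $0\le g(\phi'(v)-\phi'(u'))\le g(\phi'(v)-\phi'(u))$.
\end{proof}

\begin{lemma}[Flux across a level]\label{l:level}
If $u$ satisfies~\eqref{eq:IDE}, then for all $K\ge0$ and $t\in[0,T]$
\begin{equation}\label{eq:level}
\int_V(u_t-K)_+\dd\pi+\int_0^t\!\iint_{\{u_s^-\le K<u_s^+\}}\F(u_s^-,u_s^+)\dd\te\dd s=\int_V(u_0-K)_+\dd\pi .
\end{equation}
The same holds with $(K-u)_+$ in place of $(u-K)_+$. In particular $u_t\ge\operatorname{ess\,inf}u_0$.
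\end{lemma}
\begin{proof}
Multiply~\eqref{eq:IDE} by $\one_{\{u_t>K\}}$ and integrate. The edges with both ends above $K$ cancel by skew-symmetry. The second version follows from conservation of mass.
\end{proof}

\section{Minimizing Movements without lower semicontinuity}

\subsection{The scheme and the convergence result}
Fix a density $u^\circ$ with $M:=\En(u^\circ)<\infty$. Let $\Co(\tau,u,v)$ be the least action of a pair in $\Ad(0,\tau)$ that joins $u$ to $v$. For a partition $0=t^0<\dots<t^{N-1}<T\le t^N$ of fineness $\tau$, set $u^0:=u^\circ$ and choose
\[
u^i\in\mathop{\rm argmin}_v\bigl\{\Co(t^i-t^{i-1},u^{i-1},v)+\En(v)\bigr\}.
\]
Minimizers and optimal curves exist by~\ref{P3} and the weak lower semicontinuity of $\En$. The \emph{discrete solution} is given by $\bar u_0:=u^\circ$ and $\bar u_t:=u^i$ for $t\in(t^{i-1},t^i]$. A \emph{Generalized Minimizing Movement} is a setwise limit, at every time, of measures $\bar u^n_t\pi$ along partitions of fineness $\tau_n\to0$.

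\begin{definition}
An \emph{extension} of $(V,\pi,\kappa)$ is a triple $(\hat V,\hat\pi,\hat\kappa)$ satisfying Assumption $(V\pi\kappa)$, together with a measurable map $\Pi:\hat V\to V$ such that
\[
\Pi_\#\hat\pi=\pi,\qquad\Pi_\#\hat\kappa(\hat x,\cdot)=\kappa(\Pi\hat x,\cdot)\quad\text{for }\hat\pi\text{-a.e.\ }\hat x.
\]
We equip it with the same $\phi,\Psi^*,\alpha$.
\end{definition}

If $u$ satisfies~\eqref{eq:IDE} on $V$, then $u\circ\Pi$ satisfies it on $\hat V$. Let $\Gamma:=C([0,T];\R_+)$.

\begin{theorem}\label{thm:ext}
Let $\bar u^n$ be discrete solutions with $\tau_n\to0$. There exist a subsequence and an extension with $\hat V=V\times\Gamma$ and $\Pi(x,\gamma)=x$ that have the following properties.
\begin{enumerate}
\item $\hat u_t(x,\gamma):=\gamma(t)$ is a solution on $\hat V$, and $\hat u_0=u^\circ\circ\Pi$.
\item For every $t\in[0,T]$, $\bar u^n_t\pi\to\Pi_\#(\hat u_t\hat\pi)$ setwise and $\En(\bar u^n_t)\to\hat\En(\hat u_t)$.
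\item If $\te=\mathsf k\,\pi\otimes\pi$, then $\hat\te=\mathsf k(x,y)\,\hat\pi\otimes\hat\pi$.
\item If there are functions $u_t$ on $V$ with $\hat u_t=u_t\circ\Pi$ for all $t$, then $u$ is a solution on $V$ and $\sup_t\|\bar u^n_t-u_t\|_1\to0$.
\end{enumerate}
\end{theorem}

\subsection{\emph{A priori} estimates}
The definition of $\Upsilon$ gives, for $(u,w)\in\Ad(0,T)$, every Borel set $B\subset(0,T)\times E$, and every $\xi>0$,
\begin{equation}\label{eq:equi}
\xi\int_B|w|\dd\te\dd t\le2\int_0^T\Ri(u_t,w_t)\dd t+C\Psi^*(\xi)\int_B(1+u^-+u^+)\dd\te\dd t .
\end{equation}
Hence there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that every pair with action at most $M+1$ and mass at most $\|u^\circ\|_1+1$ satisfies
\begin{equation}\label{eq:mod}
\|u_t-u_s\|_1\le\int_s^t\!\iint_E|w|\dd\te\dd r\le\varpi(t-s).
\end{equation}
For $\lambda>0$ set
\[
\D_\lambda(u,v):=\inf_{u',v'\ge0}\bigl\{\D(u',v')\wedge\lambda+\lambda|u-u'|+\lambda|v-v'|\bigr\},\qquad
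\Fi_\lambda(u):=\frac12\iint_E\D_\lambda(u^-,u^+)\dd\te .
\]
The functions $\D_\lambda$ are bounded and continuous and increase to $\D$. The functional $\Fi_\lambda$ is $\lambda\bk$-Lipschitz on $L^1$.

\begin{lemma}\label{l:discrete}
Let $(u,w)\in\Ad(0,t^N)$ be obtained by joining the $u^i$ with optimal curves. Its action is at most $M$, and for all $t\in[0,T]$ and $\lambda>0$
\begin{equation}\label{eq:discrete}
\int_0^t\bigl(\Ri(u_s,w_s)+\Fi_\lambda(u_s)\bigr)\dd s+\En(\bar u_t)\le M+2\lambda\bk(T+\tau)\varpi(\tau).
\end{equation}
\end{lemma}
\begin{proof}
Comparison with constant curves shows that the action is at most $M$ and that $\En(u^i)\le M$. Fix $i$, and put $v:=u^{i-1}$ and $h:=t^i-t^{i-1}$. The truncations $v^n:=(v\vee\frac1n)\wedge n$ converge to $v$ in $L^1$, and $\En(v^n)\to\En(v)$ because $\phi(v^n)\le\phi(v)\vee\phi(1)$. Let $(z^n,\tilde w^n)$ be the solution starting from $v^n$ given by~\ref{P2}. For large $n$, \eqref{eq:EDB} and~\eqref{eq:mod} yield
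\[
\int_0^h\Ri(z^n,\tilde w^n)\dd s+\En(z^n_h)=\En(v^n)-\int_0^h\Fi(z^n_s)\dd s\le\En(v^n)-h\Fi_\lambda(v^n)+\lambda\bk h\varpi(\tau).
\]
By~\ref{P3}, a subsequence converges to a curve that starts from $v$ and competes in the $i$th minimization. Thus
\[
\int_{t^{i-1}}^{t^i}\Ri(u_s,w_s)\dd s+h\Fi_\lambda(u^{i-1})+\En(u^i)\le\En(u^{i-1})+\lambda\bk h\varpi(\tau).
\]
On this interval $\Fi_\lambda(u_s)\le\Fi_\lambda(u^{i-1})+\lambda\bk\varpi(\tau)$. Summing over $i$ gives~\eqref{eq:discrete}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
Let $(u^n,w^n)$ be the curves of Lemma~\ref{l:discrete}, restricted to $[0,T]$. Fix a Polish topology on $V$ that generates its Borel sets.

\emph{Step 1: Tightness.}
We have $\En(\bar u^n_t)\le M$ and $\|u^n_t-\bar u^n_t\|_1\le\varpi(\tau_n)$, and each single curve $u^n$ is compact in $L^1$. So the family $\{u^n_t\}_{n,t}$ is equi-integrable. By~\eqref{eq:equi}, $(w^n)$ is equi-integrable on $(0,T)\times E$, and by~\eqref{eq:CE} so is $(\partial_tu^n)$ on $(0,T)\times V$. Hence there is a convex superlinear $\Theta\ge0$ with
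\[
\sup_n\int_V\int_0^T\Theta(|\partial_tu^n_t(x)|)\dd t\,\pi(\mathrm dx)<\infty .
\]
The sublevels of $\gamma\mapsto\gamma(0)+\int_0^T\Theta(|\dot\gamma|)\dd t$ are relatively compact in $\Gamma$. Define $\iota^n(x):=(x,u^n_\cdot(x))\in\hat V$ and
\[
\hat\pi^n:=\iota^n_\#\pi,\qquad\hat\te^n:=(\iota^n\times\iota^n)_\#\te,\qquad J^n:=(\mathrm{id}\times\iota^n\times\iota^n)_\#(w^n\,\mathrm dt\otimes\te).
\]
The first two sequences are then tight, and $|J^n|$ is bounded and tight by the equi-integrability of $w^n$. Along a subsequence they converge narrowly to $\hat\pi$, $\hat\te$, and $J$. The measure $\hat\te$ is symmetric, and $J$ is skew-symmetric. By~\eqref{eq:mod}, the restrictions of $J^n$ to $[0,t]\times\hat V^2$ also converge, for every $t$.

Since the $V$-marginal of $\hat\pi^n$ is always $\pi$, the convergence of $\hat\pi^n$ extends to bounded integrands that are Borel in $x$ and continuous in $\gamma$; see~\cite[Chapter~2]{CRV}. By truncation, all these convergences extend to unbounded integrands that are equi-integrable along the sequence.

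\emph{Step 2: The extension.}
For $\varphi\in C_b(\hat V)$ and $\zeta\in C_b(V)$ the identity
\[
\iint\varphi(\hat x)\zeta(\Pi\hat y)\dd\hat\te^n=\int\varphi(\hat x)\Bigl(\int_V\zeta(y)\,\kappa(\Pi\hat x,\mathrm dy)\Bigr)\dd\hat\pi^n
\]
passes to the limit. Disintegration therefore gives $\hat\te=\hat\pi(\mathrm d\hat x)\hat\kappa(\hat x,\mathrm d\hat y)$ with $\Pi_\#\hat\kappa(\hat x,\cdot)=\kappa(\Pi\hat x,\cdot)$, so we have an extension. Testing with $1\wedge|\gamma(0)-u^\circ(x)|$ shows that $\hat u_0=u^\circ\circ\Pi$.

If $\te=\mathsf k\,\pi\otimes\pi$, then $\hat\te^n=\mathsf k\,\hat\pi^n\otimes\hat\pi^n$. Approximating $\mathsf k$ in $L^1(\pi\otimes\pi)$ by bounded continuous functions proves (3).

\emph{Step 3: The Energy-Dissipation balance.}
For bounded continuous $\xi$ on $[0,t]\times\hat V^2$,
\[
\int\xi\dd J^n-\int_0^t\!\iint\Psi^*(\xi)\,\alpha(\hat u_s^-,\hat u_s^+)\dd\hat\te^n\dd s\le2\int_0^t\Ri(u^n_s,w^n_s)\dd s .
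\]
The left-hand side converges by Step 1. Take the supremum over $\xi$ and use the dual representation of convex functionals of measures (cf.\ \cite[Lemma~2.3]{PRST}). Since the conjugate of $\Psi^*$ is superlinear, we obtain $J=\hat w\,\mathrm ds\otimes\hat\te$ and
\[
\int_0^t\hat\Ri(\hat u_s,\hat w_s)\dd s\le\liminf_n\int_0^t\Ri(u^n_s,w^n_s)\dd s .
\]
Testing~\eqref{eq:CE} with $\varphi\circ\iota^n$, where $\varphi\in C_b(\hat V)$, gives
\[
\int\varphi\,(\hat u_t-\hat u_0)\dd\hat\pi^n=\int_{[0,t]\times\hat V^2}\varphi(\hat x)\dd J^n .
\]
In the limit this is the continuity equation on $\hat V$. Hence $(\hat u,\hat w)$ is a pair of finite action on $\hat V$.

As $\D_\lambda$ is bounded and continuous, $\int_0^t\Fi_\lambda(u^n_s)\dd s\to\int_0^t\hat\Fi_\lambda(\hat u_s)\dd s$. As $\|\bar u^n_t-u^n_t\|_1\to0$, the law of $\bar u^n_t$ converges narrowly to that of $\hat u_t$, so that $\liminf_n\En(\bar u^n_t)\ge\hat\En(\hat u_t)$. Letting first $n\to\infty$ and then $\lambda\to\infty$ in~\eqref{eq:discrete}, we find
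\[
\int_0^t\bigl(\hat\Ri+\hat\Fi\bigr)\dd s+\hat\En(\hat u_t)\le\int_0^t\bigl(\hat\Ri+\hat\Fi\bigr)\dd s+\limsup_n\En(\bar u^n_t)\le M=\hat\En(\hat u_0).
\]
By~\ref{P1} applied on $\hat V$, the curve $\hat u$ is a solution. Both inequalities are then equalities, which gives the convergence of the energies. Testing $\hat\pi^n$ with $\one_B(x)\gamma(t)$ gives the setwise convergence. This proves (1) and (2).

\emph{Step 4: Strong convergence.}
Under the hypothesis of (4), used at rational times, $\hat\pi$ is concentrated on the graph of a Borel map $x\mapsto u_\cdot(x)\in\Gamma$. Thus $\Pi$ identifies the two systems up to null sets, and $u$ is a solution. Testing $\hat\pi^n$ with $1\wedge\|\gamma-u_\cdot(x)\|_\infty$ shows that $\sup_t|u^n_t-u_t|\to0$ in measure. Equi-integrability then gives $\sup_t\|u^n_t-u_t\|_1\to0$, and (4) follows. \qed

\section{Existence and strong convergence}\label{s:strong}

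\subsection{The main existence result}
Let $a:=\operatorname{ess\,inf}u^\circ$. For $R>a$, let $\ell(R)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:osl}
\F(u',v)-\F(u,v)\le\ell(R)\,(u'-u)\qquad\text{for all }u,u',v\in(a,R]\text{ with }u<u',
\end{equation}
and let $\mathfrak t(R):=\int_V(u^\circ-R)_+\dd\pi$.

\begin{theorem}\label{thm:strong}
Let $\En(u^\circ)<\infty$, and assume one of the following conditions.
\begin{enumerate}[label=\rm(\Alph*)]
\item $\te\ll\pi\otimes\pi$, and $u^\circ>0$ $\pi$-a.e.
\item $\te\ll\pi\otimes\pi$, $\alpha(u,v)=\sqrt{uv}$, and $\D(0,v)>0$ for all $v>0$.
\item There are $c>0$ and $R_n>a$ with $\ell(R_n)<\infty$ and $e^{c\ell(R_n)}\mathfrak t(R_n)\to0$.
\end{enumerate}
Then every sequence of discrete solutions with $\tau_n\to0$ has a subsequence that converges in $L^1(V,\pi)$, uniformly in time, to a solution starting from $u^\circ$. The energies converge at every time. In particular solutions exist, and every Generalized Minimizing Movement is a solution. In case {\rm(C)} the solution is unique and the whole sequence converges.
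\end{theorem}

\begin{cor}\label{cor:zeros}
Let $\te\ll\pi\otimes\pi$. Every datum of finite energy admits a solution if either
\begin{enumerate}
\item $\D(0,\cdot)\equiv0$, which holds for instance if $\alpha(0,\cdot)\equiv0$ and $\phi'(0)>-\infty$; or
\item $\Psi^*(\xi)=4(\cosh(\xi/2)-1)$ and $\alpha(u,v)=\sqrt{uv}$, with arbitrary $\phi$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1), restrict $\pi$ and $\kappa$ to $\{u^\circ>0\}$ and apply Theorem~\ref{thm:strong}(A). Extend the solution and its flux by zero. This leaves $\Ri$ and $\Fi$ unchanged and adds a constant to $\En$, so~\eqref{eq:EDB} persists. In case (2) we have, for $v>0$,
\[
\D(0,v)=2\sqrt v\,e^{\phi'(v)/2}\liminf_{s\downarrow0}\sqrt s\,e^{-\phi'(s)/2},
\]
so either case (1) or Theorem~\ref{thm:strong}(B) applies.
\end{proof}

To prove Theorem~\ref{thm:strong} it suffices to verify the hypothesis of Theorem~\ref{thm:ext}(4).

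\subsection{Kernels with a density}
By~\eqref{eq:sub}, the equation at a single point has unique solutions as long as these stay positive. The difficulty is that a path might touch zero at an exceptional time, since nothing bounds the outflow $|\F(u,v)|$, $v<u$, by a multiple of $u$. The next lemma excludes this.

\begin{lemma}[Pathwise positivity]\label{l:pos}
Let $\te\ll\pi\otimes\pi$, and let $u$ satisfy~\eqref{eq:IDE} with $u_0>0$ a.e. Then $\min_{t\in[0,T]}u_t(x)>0$ for $\pi$-a.e.\ $x$.
\end{lemma}
\begin{proof}
Lemma~\ref{l:level} with $K=2m$ gives $\pi(u_t<m)\le2\pi(u_0<2m)$ for all $t$ and $m>0$. In particular $u_t>0$ a.e.\ for each $t$. Since $\kappa(x,\cdot)\ll\pi$ for a.e.\ $x$, almost every point belongs to one of the sets
\[
V_m:=\bigl\{x:\ \kappa(x,\{u_t<m\})\le\kappa(x,\{u_t\ge m\})\text{ for a.e.\ }t\bigr\},\qquad m=1,\tfrac12,\tfrac13,\dots
\]
Fix $m$ and put $h(s):=\phi'(m)-\phi'(s)$ for $0<s\le m$. This function is continuous, nonnegative, nonincreasing, and integrable.

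Let $x\in V_m$, and suppose that $s:=u_t(x)\in(0,m)$. If $v\ge m$, then $\F(s,v)\ge g(h(s))\alpha(s,s)$. If $0<v<m$ and $h(v)\le2h(s)$, then $\F(s,v)\ge-g(h(s))\alpha(s,s)$. By the definition of $V_m$, the neighbours of the first kind compensate those of the second kind. So for a.e.\ $x\in V_m$ and a.e.\ such $t$,
\begin{equation}\label{eq:outflow}
-\partial_tu_t(x)\le\int_{\{y:\ u_t(y)<s,\ h(u_t(y))>2h(s)\}}\F(u_t(y),s)\,\kappa(x,\mathrm dy).
\end{equation}
If $h\equiv0$, the right-hand side vanishes and the path cannot reach zero.

Otherwise fix $\delta\in(0,m)$ and let $\beta(s):=\int_{s\wedge\delta}^\delta h$, so that $0<\beta(0)<\infty$. We have $\beta(s)=\int(K-s)_+\,\mathfrak m(\mathrm dK)$, where $\mathfrak m$ is the measure on $(0,\delta]$ with $\mathfrak m([s,\delta])=h(s)$. Integrate the second version of~\eqref{eq:level} with respect to $\mathfrak m$. Using the symmetry of $\te$, we get
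\begin{equation}\label{eq:beta}
\int_0^T\!\iint_{\{0<u_t^+<u_t^-<\delta\}}\bigl(h(u_t^+)-h(u_t^-)\bigr)\F(u_t^+,u_t^-)\dd\te\dd t\le\int_V\beta(u_0)\dd\pi\le\beta(0)\,\pi(u_0<\delta).
\end{equation}
Let $Z$ be the set of $x\in V_m$ whose path reaches zero. If $x\in Z$ and $u_0(x)\ge\delta$, then $\beta(u_t(x))$ rises from $0$ to $\beta(0)$ up to the first zero of the path. Before that time its derivative is $-\one_{\{u_t(x)<\delta\}}h(u_t(x))\partial_tu_t(x)$. On the domain of integration in~\eqref{eq:outflow} we have $h(s)\le h(u_t(y))-h(s)$. Integrating over these $x$, we conclude that $\beta(0)\,\pi(Z\cap\{u_0\ge\delta\})$ is at most the left-hand side of~\eqref{eq:beta}. Therefore $\pi(Z)\le2\pi(u_0<\delta)$, and $\delta\downarrow0$ gives $\pi(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong} in cases {\rm(A)} and {\rm(B)}]
Write $\hat\pi=\pi(\mathrm dx)\nu_x(\mathrm d\gamma)$. By Theorem~\ref{thm:ext}(3), $\hat\kappa((x,\gamma),\cdot)=\mathsf k(x,\cdot)\hat\pi$ does not depend on $\gamma$. Let $\mu_{t,x}$ be the image of this measure under $\hat u_t$. By~\ref{P1}, for a.e.\ $x$, $\nu_x$-almost every path is absolutely continuous and satisfies
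\[
\dot\gamma(t)=\int\F(\gamma(t),v)\,\mu_{t,x}(\mathrm dv),\quad\gamma(0)=u^\circ(x),\quad\int_0^T\!\!\int|\F(\gamma(t),v)|\,\mu_{t,x}(\mathrm dv)\dd t<\infty .
\]
We show that two typical such paths $\gamma_1,\gamma_2$ coincide. Then $\nu_x$ is a Dirac mass, and Theorem~\ref{thm:ext}(4) applies.

In case (A), Lemma~\ref{l:pos} applies on $\hat V$. Hence $\gamma_1,\gamma_2\ge b$ for some $b>0$, and $\mu_{t,x}(\{0\})=0$. By~\eqref{eq:sub},
\[
\frac{\mathrm d}{\mathrm dt}|\gamma_1-\gamma_2|\le\frac{|\gamma_1-\gamma_2|}{b}\sum_{i=1}^2\int|\F(\gamma_i,v)|\,\mu_{t,x}(\mathrm dv),
\]
and Gronwall's lemma gives $\gamma_1=\gamma_2$.

In case (B), put $y_i:=\sqrt{\gamma_i}$. Where $\gamma_i>0$ we have $\dot y_i=B(t,\gamma_i)$, with
\[
B(t,s):=\frac12\int_{(0,\infty)}\sqrt v\,g(\phi'(v)-\phi'(s))\,\mu_{t,x}(\mathrm dv)
\]
nonincreasing in $s$. At a.e.\ time at which $\gamma_i(t)=0$, the last assertion of~\ref{P1} forces $\mu_{t,x}((0,\infty))=0$, so that $B(t,\cdot)\equiv0$. Suppose that $y_1(t_0)=y_2(t_0)$ and $y_1>y_2$ on $(t_0,t_1]$. On that interval $y_1$ is locally absolutely continuous, $\dot y_1=0$ a.e.\ on $\{y_2=0\}$, and $\frac{\mathrm d}{\mathrm dt}(y_2\vee\delta)\ge\one_{\{y_2>\delta\}}\dot y_1$ for $\delta>0$. Integrating over $[s,t_1]$ and letting $\delta\downarrow0$ gives $y_2(t_1)-y_2(s)\ge y_1(t_1)-y_1(s)$. As $s\downarrow t_0$ this is a contradiction.
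\end{proof}

\subsection{General kernels}
\begin{proof}[Proof of Theorem~\ref{thm:strong} in case {\rm(C)}]
Let $\hat u$ be any solution on any extension, with $\hat u_0=u^\circ\circ\Pi$. Fix $R>a$ with $\ell:=\ell(R)<\infty$, and set $Z:=\hat u\wedge R$. By Lemma~\ref{l:level}, $Z$ takes values in $[a,R]$.

\emph{Step 1: Boundary values.}
If $a>0$, put $\bar\F:=\F$. If $a=0$, let $\bar\F$ agree with $\F$ on $(0,R]^2$ and at the origin, and for $0<v\le R$ set
\[
\bar\F(0,v):=-\bar\F(v,0):=\lim_{s\downarrow0}\F(s,v)=\sup_{0<s\le R}\bigl(\F(s,v)-\ell s\bigr).
\]
The function $\bar\F(0,\cdot)$ is nonnegative, nondecreasing, and lower semicontinuous. Thus~\eqref{eq:osl} extends to $\bar\F$ on $[a,R]^2$, and by skew-symmetry
\begin{equation}\label{eq:joint}
\bar\F(u',v')\le\bar\F(u,v)+\ell\,(u'-u+v-v')\qquad\text{for }u\le u',\ v'\le v.
\end{equation}

We claim that $\bar\F(Z^-,Z^+)=\F(Z^-,Z^+)$ a.e. This is clear unless $a=0$ and $\alpha(0,\cdot)\equiv0$. In that case, by~\ref{P1}, it suffices to show that $\D(0,v)=0$ implies $\bar\F(0,v')=0$ for $0<v'\le v\wedge R$.

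Choose $s_n\downarrow0$ and $v_n\to v$ with $\alpha(s_n,v_n)\Psi^*(\phi'(v_n)-\phi'(s_n))\to0$. Suppose first that $2\delta:=\phi'(v)-\phi'(v')>0$. For large $n$, convexity gives
\[
\Psi^*(\phi'(v_n)-\phi'(s_n))\ge\delta\,g(\phi'(v')-\phi'(s_n)),
\]
whence $\F(s_n,v')\to0$. It remains to treat $v'$ in the maximal interval $[v_0,v]$ on which $\phi'$ is constant. If $v_0=0$, then $\F$ vanishes on $(0,v]^2$. If $0<v_0\le v'$, then $\bar\F(0,v_0)=0$ by lower semicontinuity, and $\F(s,v')\le(v'/v_0)\F(s,v_0)$ for $s<v_0$. This proves the claim.

\emph{Step 2: Comparison with regular solutions.}
We have
\[
\partial_tZ_t=\one_{\{\hat u_t\le R\}}\partial_t\hat u_t=\int\bar\F(Z_t^-,Z_t^+)\,\hat\kappa(\cdot,\mathrm d\hat y)+f_t ,
\]
where only edges that cross the level $R$ contribute to the error $f$. By Lemma~\ref{l:F}, each of them contributes at most $|\F(\hat u^-,\hat u^+)|$. So~\eqref{eq:level} gives $\int_0^T\|f_t\|_1\dd t\le2\mathfrak t(R)$.

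For $0<\delta<R$, let $z$ be the solution on $V$ with datum $(u^\circ\wedge R)\vee\delta$ given by~\ref{P2}, and put $\Delta:=Z-z\circ\Pi$. As in \cite[Lemma~6.2]{PRST}, multiply the difference of the two equations by $\one_{\{\Delta>0\}}-\one_{\{\Delta\le0\}}$. By skew-symmetry only the edges with $\Delta^->0\ge\Delta^+$ remain, and~\eqref{eq:joint} yields
\[
\frac{\mathrm d}{\mathrm dt}\|\Delta_t\|_1\le2\ell\iint_{\{\Delta_t^->0\ge\Delta_t^+\}}\bigl(|\Delta_t^-|+|\Delta_t^+|\bigr)\dd\hat\te+\|f_t\|_1\le2\ell\bk\|\Delta_t\|_1+\|f_t\|_1 .
\]
Since $\|\hat u_t-Z_t\|_1\le\mathfrak t(R)$, it follows that
\[
\|\hat u_t-z_t\circ\Pi\|_1\le e^{2\ell\bk t}\bigl(\delta\pi(V)+3\mathfrak t(R)\bigr).
\]
Take $R=R_n$, and $\delta=\delta_n$ with $e^{c\ell(R_n)}\delta_n\to0$. For $t\le t_*:=c/(2\bk)$ we obtain $\hat u_t=u_t\circ\Pi$, where $u_t$ is the limit of the corresponding $z^n_t$. In particular $u_t$ depends neither on $\hat u$ nor on the extension.

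By Lemma~\ref{l:level}, $u_{t_*}\ge a$ and $\int(u_{t_*}-R)_+\dd\pi\le\mathfrak t(R)$ for all $R$. The argument can therefore be iterated up to time $T$. This verifies the hypothesis of Theorem~\ref{thm:ext}(4). Applied to $\hat V=V$, it also proves uniqueness.
\end{proof}

\section{A system without solutions}\label{s:counter}

In this section $\phi,\Psi^*,\alpha$ are given by~\eqref{eq:model}. Then $\F(u,v)=(v-u)\min(u,v)$, and
\begin{equation}\label{eq:Fbounds}
u(v-u)\le\F(u,v)\le uv,\qquad|\F(u,v)|\le uv .
\end{equation}

\begin{theorem}\label{thm:counter}
There exist $(V,\pi,\kappa)$ satisfying Assumption $(V\pi\kappa)$, with each $\kappa(x,\cdot)$ supported on at most six points, and a datum $u^\circ\ge1$ in $\bigcap_{p<\infty}L^p(V,\pi)$, such that for no $T>0$ is there a curve that satisfies~\eqref{eq:IDE} on $[0,T]$ and starts from $u^\circ$. In particular there is no solution. Generalized Minimizing Movements exist, and none of them satisfies the Energy-Dissipation balance.
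\end{theorem}

The last two sentences follow from the first, by~\ref{P1} and Theorem~\ref{thm:ext}.

The space consists of cells arranged in levels $k$, which act at times $t_k\downarrow0$. In each cell two small `seeds' compete for the mass of a `reservoir'. The outcome is decided by the output of a cell at level $k+1$, and is passed to level $k-1$ after multiplication by a random sign. A solution would thus have to determine an infinite product of independent signs, which no measurable function can do.

\subsection{The construction}
Fix a large integer $k_0$. For $k\ge k_0$ put
\begin{gather*}
U_k:=(k!)^{20},\qquad K_k:=k^9U_k,\qquad t_k:=(k!)^{-5},\qquad m_k:=e^{-k^{3/2}},\\
b_k:=\frac{k^2}{t_kK_k},\qquad c_k:=\frac{k^3}{t_kU_{k+1}},\qquad d_{k+1}:=\frac{c_km_k}{m_{k+1}} .
\end{gather*}
Note that $e^{\sqrt k}\le m_k/m_{k+1}\le e^{2\sqrt k}$.

Let $\Omega_k:=\prod_{j\ge k}(\{-1,1\}\times\{2,4\})$, with coordinates $(\eps_j,\theta_j)$ and uniform product probability $\PP$. Let $\sigma:\Omega_k\to\Omega_{k+1}$ delete the first coordinate. For each $k\ge k_0$ and $\omega\in\Omega_k$, the space $V$ contains a \emph{cell} of three points: the seeds $p_k(\omega),q_k(\omega)$ and the reservoir $r_k(\omega)$. The measure $\pi$ equals $m_k\PP$ on each of the two copies of $\Omega_k$ formed by the seeds, and $k^{-9}m_k\PP$ on the copy formed by the reservoirs.

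The \emph{output} $o_k(\omega)$ of a cell is $p_k(\omega)$ if $\eps_k=1$, and $q_k(\omega)$ if $\eps_k=-1$. We call the other seed $n_k(\omega)$. The only nonzero jump rates are
\begin{itemize}
\item $b_k$ from each seed to the reservoir of its cell, and $k^9b_k$ in the opposite direction;
\item $c_k$ from $p_k(\omega)$ to $o_{k+1}(\sigma\omega)$, and $d_{k+1}/4$ in the opposite direction.
\end{itemize}
Since $\sigma$ is four-to-one, $\te$ is symmetric and each point has at most six neighbours. The rates are bounded, because each is at most $k^3(k!)^{-15}e^{2\sqrt k}$. The initial datum is
\[
u^\circ(r_k)=K_k,\qquad u^\circ(p_k)=U_ke^{-11k},\qquad u^\circ(q_k)=U_ke^{(\theta_k-11)k}.
\]
For $k_0$ large, $u^\circ\ge1$. Since $\log K_k=O(k\log k)$, all moments of $u^\circ$ are finite.

Suppose from now on that $u$ satisfies~\eqref{eq:IDE} on $[0,T]$ with this datum. By Lemma~\ref{l:level}, $u\ge1$. We write $p_k(t)$ for $u_t(p_k(\omega))$, and similarly for the other points. For a.e.\ $\omega$ the equation holds at all of the countably many points connected to the cell. Define
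\[
I_k(t):=c_k\int_0^to_{k+1}(s)\dd s,\qquad X_k:=I_k(t_k)/k .
\]
These variables depend only on the coordinates $(\eps_j,\theta_j)$ with $j>k$. All statements below are for sufficiently large $k$; in particular $t_{k-1}\le T$.

\subsection{\emph{A priori} estimates}
Let
\[
\varphi_k(t):=c_k\,\one_{\{p_k\le K_k<o_{k+1}\}}\,\F(p_k,o_{k+1})\ge0,
\]
and let $G_k\subset\Omega_k$ be the event on which the following four bounds hold:
\begin{align}
&(b_k+c_k)\int_0^{t_{k-1}}(p_k+q_k)\dd t\le\tfrac1{10},\label{g1}\\
&I_{k-1}(t_k)\le1,\label{g2}\\
&p_k+q_k\le k^2U_k\quad\text{at the times }t_k\text{ and }t_{k-1},\label{g3}\\
&\int_0^{t_{k-1}}\varphi_k\dd t\le K_{k-1}.\label{g4}
\end{align}

\begin{lemma}\label{l:good}
$\PP(\Omega_k\setminus G_k)\le Ck^{-2}$.
\end{lemma}
\begin{proof}
At levels $j<k$ the datum is at most $K_{k-1}$. At level $j$ its mass is at most $m_jU_j(1+2e^{-7j})$, and $m_{j+1}U_{j+1}/(m_jU_j)\to0$. Hence $\int(u^\circ-K_{k-1})_+\dd\pi\le2m_kU_k$. Lemma~\ref{l:level} with $K=K_{k-1}$ and with $K=K_k$ now gives, for all $t$,
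\[
\EE\bigl[p_k(t)+q_k(t)\bigr]\le2K_{k-1}+2U_k\le3U_k,\qquad
\EE\int_0^{t_{k-1}}\varphi_k\dd t\le\frac{2m_{k+1}U_{k+1}}{m_k}\le\frac{K_{k-1}}{k^2}.
\]
Moreover $(b_k+c_k)U_kt_{k-1}\le2k^{-2}$ and $c_{k-1}U_kt_k\le k^{-2}$. Apply Markov's inequality to each of the four conditions.
\end{proof}

\subsection{Transmission of the signal}

\begin{lemma}\label{l:gate}
Almost surely on $G_k$,
\[
\eps_k(X_k-\theta_k)\ge1\ \Longrightarrow\ X_{k-1}\ge5,\qquad\qquad
\eps_k(X_k-\theta_k)\le-1\ \Longrightarrow\ X_{k-1}\le1 .
\]
\end{lemma}
\begin{proof}
Fix $\omega\in G_k$, and drop the index $k$ from $p,q,r,o,n,b,c,U$.

\emph{Step 1: The lower levels.}
Let $\mathcal T$ be the finite set of points in the cells at levels $j<k$ whose label is mapped to $\omega$ by $\sigma^{k-j}$. The only edges that leave $\mathcal T$ join its four points of type $p_{k-1}$ to $o$. Let $Q(t)$ be the maximum of $u$ over the seeds of $\mathcal T$ and the time interval $[0,t]$. Then $Q(0)\le U_{k-1}e^{-7(k-1)}$.

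A reservoir in $\mathcal T$ decreases whenever it exceeds $Q$, so $r_j(t)\le K_j\vee Q(t)$. For a.e.\ $t$, either $\dot Q=0$, or $\dot Q$ is the derivative of $u$ at a seed where $u_t=Q(t)$. To this derivative the other seeds of $\mathcal T$ contribute nonpositively. The reservoir contributes at most $b_jK_jQ\le(k-1)^2t_{k-1}^{-1}Q$, and $o$ contributes at most $c_{k-1}oQ$. Therefore
\[
Q(t)\le U_{k-1}\exp\bigl(-7(k-1)+(k-1)^2t/t_{k-1}+I_{k-1}(t)\bigr).
\]
Put $s_k:=t_{k-1}/(k-1)\ge2t_k$, and call a time $t$ \emph{quiet} if $t\le s_k$ and $I_{k-1}(t)\le5(k-1)$. By~\eqref{g2}, all $t\le t_k$ are quiet. For quiet $t$ we have $Q(t)\le U_{k-1}e^{1-k}$. Since $c_{k-1}t_{k-1}U_{k-1}\le1$, this gives
\[
d_k\int_0^tQ\dd s\le e^{2\sqrt k+1-k}\le\tfrac1{10}.
\]
With $\eta:=(b+c)(p+q)+d_kQ$, we conclude from~\eqref{g1} that
\begin{equation}\label{eq:eta}
\int_0^t\eta\dd s\le\tfrac15\qquad\text{for every quiet }t.
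\end{equation}

\emph{Step 2: The competition.}
By~\eqref{eq:Fbounds}, the edges from $o$ to $\mathcal T$ contribute at most $d_kQo$ to $\dot o$ in absolute value, and
\begin{equation}\label{eq:logs}
\bigl|(\log p)'-br-c\,o_{k+1}\bigr|\le\eta,\qquad\bigl|(\log q)'-br\bigr|\le\eta .
\end{equation}
Since $\log(p/q)=-\theta_kk$ at time zero, it follows that
\begin{equation}\label{eq:ratio}
\Bigl|\log\frac{o(t_k)}{n(t_k)}-k\eps_k(X_k-\theta_k)\Bigr|\le\tfrac25 .
\end{equation}
The quantity $Y:=p+q+k^{-9}r$ is not affected by the edges inside the cell, so~\eqref{eq:Fbounds} gives $\dot Y\ge-\eta Y$. As $Y(0)\ge U$, we have $Y\ge\frac45U$ on $[0,t_k]$.

If $p+q<U/2$ held on all of $[0,t_k]$, then $k^{-9}r\ge\frac3{10}U$, that is, $br\ge\frac3{10}k^2/t_k$. By~\eqref{eq:logs} this would give $q(t_k)\ge U\exp(-11k+\frac3{10}k^2-\frac15)>U$, a contradiction. So one of the seeds is at least $U/4$ at some time in $[0,t_k]$. By~\eqref{eq:eta} and~\eqref{eq:logs},
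\begin{equation}\label{eq:winner}
\max\{o(t_k),n(t_k)\}\ge U/5 .
\end{equation}

\emph{Step 3: The output wins.}
Let $\eps_k(X_k-\theta_k)\ge1$. Then $o(t_k)\ge U/5$ by~\eqref{eq:ratio} and~\eqref{eq:winner}. Suppose that $X_{k-1}<5$. Then all $t\le s_k$ are quiet, and~\eqref{eq:eta} and~\eqref{eq:logs} give $o\ge U/7$ on $[t_k,s_k]$. Hence
\[
(k-1)X_{k-1}\ge c_{k-1}\,\frac U7\,\frac{s_k}2=\frac{(k-1)^2}{14},
\]
which contradicts $X_{k-1}<5$.

\emph{Step 4: The output loses.}
Let $\eps_k(X_k-\theta_k)\le-1$. By~\eqref{eq:ratio}, \eqref{eq:winner}, and~\eqref{g3},
\[
n(t_k)\ge U/5,\qquad o(t_k)\le e^{1-k}k^2U\le K_{k-1}.
\]
The seed $n$ has no neighbour in $\mathcal T$, so $(\log n)'\ge br-(b+c)n$ at a.e.\ time, quiet or not. Together with~\eqref{g1} and~\eqref{g3} this yields
\begin{equation}\label{eq:spent}
\int_{t_k}^{t_{k-1}}br\dd t\le\log(5k^2)+\tfrac1{10}.
\end{equation}
Let $W(t)$ be the maximum of the constant $K_{k-1}$ and of the values of $u_t$ on $\mathcal T\cup\{o\}$. By Step 1, $W(t_k)=K_{k-1}$.

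At a point of $\mathcal T$ where this maximum is attained we have $\partial_tu\le0$. If it is attained at $o$, the edges to $\mathcal T$ contribute nonpositively to $\dot o$, and the reservoir contributes at most $brW$. There is one further edge if $o=p$. As long as $W\le K_k$, it contributes at most $cK_kW$ when $o_{k+1}\le K_k$, and exactly $\varphi_k$ otherwise. Thus
\[
\dot W\le(br+cK_k)W+\varphi_k\qquad\text{as long as }W\le K_k .
\]
Since $cK_kt_{k-1}\le1$, Gronwall's lemma with~\eqref{g4} and~\eqref{eq:spent} gives
\[
W\le2K_{k-1}\cdot5k^2e^{11/10}\le31k^2K_{k-1}<K_k .
\]
By continuity this bound holds on all of $[t_k,t_{k-1}]$. Finally, by~\eqref{g2},
\[
(k-1)X_{k-1}\le1+31k^2c_{k-1}t_{k-1}K_{k-1}\le1+31k^{-6}\le k-1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
We regard all variables as functions on $\Omega_{k_0}$. Put $S_k:=1$ if $X_k\ge5$, $S_k:=-1$ if $X_k\le1$, and $S_k:=0$ otherwise, and let $H_k:=\{|X_k-\theta_k|\ge1\}$. Lemma~\ref{l:gate} states that
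\[
S_{k-1}=\eps_k\operatorname{sign}(X_k-\theta_k)\qquad\text{a.s.\ on }G_k\cap H_k .
\]
Because $\theta_k\in\{2,4\}$, the condition $S_k\ne0$ implies $H_k$ and $\operatorname{sign}(X_k-\theta_k)=S_k$. Whatever the value of $X_k$, at least one of the two values of $\theta_k$ realizes $H_k$. As $X_k$ does not depend on $\theta_k$, we have $\PP(H_k)\ge\frac12$.

By Lemma~\ref{l:good} we can fix a large $j$ such that $G:=\bigcap_{k>j}G_k$ has probability at least $\frac78$. By downward induction, for every $k>j$,
\[
S_j=\eps_{j+1}\cdots\eps_k\operatorname{sign}(X_k-\theta_k)\qquad\text{a.s.\ on }G\cap H_k .
\]
Let $\mathsf f_k$ be the measure-preserving involution that reverses the sign of $\eps_k$. It leaves $X_k$ and $\theta_k$ unchanged, and hence also $H_k$. Therefore $|S_j\circ\mathsf f_k-S_j|=2$ almost surely on $G\cap\mathsf f_k(G)\cap H_k$, a set of probability at least $\frac14$. This shows that
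\[
\|S_j\circ\mathsf f_k-S_j\|_{L^1(\PP)}\ge\tfrac12\qquad\text{for all }k>j .
\]
On the other hand, $S_j$ is measurable and bounded, so it can be approximated in $L^1(\PP)$ by functions of finitely many coordinates. Each of these is invariant under $\mathsf f_k$ for large $k$. The left-hand side therefore tends to zero as $k\to\infty$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.

\bibitem{CRV} C.~Castaing, P.~Raynaud de Fitte, and M.~Valadier. \emph{Young Measures on Topological Spaces}. Kluwer, 2004.

\bibitem{Erbar} M.~Erbar. Gradient flows of the entropy for jump processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014); arXiv:1204.2190.

\bibitem{HRT} J.~Hoeksema, R.~Rossi, and O.~Tse. Singular jump processes as generalized gradient flows. arXiv:2509.19138.

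\bibitem{OO} G.~Ochs and V.~I. Oseledets. Topological fixed point theorems do not hold for random dynamical systems. \emph{J. Dynam. Differential Equations} 11 (1999).

\bibitem{PRST} M.~A. Peletier, R.~Rossi, G.~Savar\'e, and O.~Tse. Jump processes as generalized gradient flows. \emph{Calc. Var. Partial Differential Equations} 61 (2022); arXiv:2006.10624.

\bibitem{RS} R.~Rossi and G.~Savar\'e. Gradient flows of non convex functionals in Hilbert spaces and applications. \emph{ESAIM Control Optim. Calc. Var.} 12 (2006).

\bibitem{Simon} R.~S. Simon. Games of incomplete information, ergodic theory, and the measurability of equilibria. \emph{Israel J. Math.} 138 (2003).

\bibitem{Ts} B.~S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20 (1975).

\bibitem{Warren} A.~Warren. Gradient flow structure for some nonlocal diffusion equations. arXiv:2412.20969.

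\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971).

\bibitem{Yu} V.~I. Yudovich. Non-stationary flow of an ideal incompressible liquid. \emph{USSR Comput. Math. Math. Phys.} 3 (1963).

\end{thebibliography}
\end{document}
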